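\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\cl}{{\overline{\Omega}}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\Large\textbf{A SHORT PROOF OF THE CONTACT ANGLE CONDITION FOR LIMITS OF THE ALLEN--CAHN FLOW}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the three convergence theorems of Marshall-Stevens, Takada, Tonegawa and Workman for the Allen--Cahn flow with a boundary contact energy. One application of Helly's theorem yields the limits of both the solutions and their energy measures, at every time. One formula for the limiting varifold yields both contact angle conditions and the bound on the first variation. Convergence of the traces follows from a trace inequality. In an independent appendix we show that the discrepancy does not concentrate on the boundary, which removes one of the hypotheses.
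\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be a smooth bounded domain with outward unit normal $\nu$. This paper concerns the limit, as $\eps\to0$, of solutions $u\colon\cl\times[0,\infty)\to\R$ to
\begin{equation}\label{eq:AC}
\begin{cases}
\eps\,\partial_tu=\eps\Delta u-\frac{W'(u)}{\eps}&\text{in }\Omega,\\
\eps\,(\nabla u\cdot\nu)=-\sigma'(u)&\text{on }\bd,
\end{cases}
\end{equation}
which is the gradient flow of
\begin{equation}\label{eq:E}
E_\eps(u)=\int_\Omega\left(\frac{\eps|\nabla u|^2}{2}+\frac{W(u)}{\eps}\right)dx+\int_\bd\sigma(u)\,d\mathcal H^{n-1}.
\end{equation}
The double-well potential $W$ separates $\Omega$ into two phases, $u\approx\pm1$. The contact energy $\sigma$, which goes back to Cahn \cite{C77}, should make the interface between them meet $\bd$ at the angle $\theta$ given by
\[
c_0\cos\theta=\sigma(1)-\sigma(-1),\qquad c_0=\int_{-1}^1\sqrt{2W(s)}\,ds.
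\]

\bigskip

Modica \cite{M87} justified this for minimisers of \eqref{eq:E}. Kagaya and Tonegawa \cite{KT17,KT18} formulated the angle condition for varifolds and proved it for limits of critical points, assuming that the discrepancy vanishes. For the flow, the interior theory is developed in \cite{I93,S97,T03}, the case $\sigma=0$ is treated in \cite{MT15,K19}, and Hensel and Laux \cite{HL21} obtain BV solutions when no energy is lost in the limit. The results that we reprove are Theorems 1--3 of Marshall-Stevens, Takada, Tonegawa and Workman \cite{MTTW}, of which we know no other proof. (The monotonicity formula in the appendix of \cite{MTTW} plays no part in those theorems and is not discussed here.)

\bigskip

Our proof is shorter than that of \cite{MTTW} for the following reasons.
\begin{itemize}
\item There, the energy measures are handled by a semi-decreasing property and extension from a dense set of times, and the solutions by space-time BV compactness and slicing. We need neither argument. Both objects have bounded variation in time when tested against a $C^1$ function, and Helly's theorem treats them together.
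\item We do not compute the first variation of the diffuse varifolds. We use the stress tensor instead, which is polynomial in $\nabla u$. Varifolds, the discrepancy and the set $\{\nabla u=0\}$ then disappear from the proof of Theorem \ref{thm:1}.
\item The two contact angle conditions and the first variation bound have three separate proofs in \cite{MTTW}. We keep the normal stress on $\bd$, which is non-negative, and pass to the limit once for all vector fields. The three statements are then read off from the resulting formula \eqref{eq:main}.
\item We estimate the distance from $u_i$ to the trace of the limit directly, rather than extracting a boundary limit and identifying it by duality.
\end{itemize}

The tools themselves are known. The stress identity \eqref{eq:stress} is a form of \cite[Lemma 4.1]{KT18}, and appears for tangential fields in \cite[Section 3]{HL21}. The boundary estimate \eqref{eq:bdry} uses the same test field as \cite[Section 3]{MT15}, \cite[Lemma 4.2]{KT18} and \cite{MTTW}. Lemma \ref{lem:MM} is the Modica--Mortola argument, and formulas with a non-negative normal boundary measure are familiar for free boundary varifolds \cite{E20,DM21}. Whatever we need from these works is proved below, so that Theorems \ref{thm:1}--\ref{thm:3} rest only on textbook results.

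\subsection{Notation}

\begin{itemize}
\item Integrals over subsets of $\Omega$ and of $\bd$ are taken with respect to $\mathcal L^n$ and $\mathcal H^{n-1}$ unless a measure is shown. We put $d(x)=\operatorname{dist}(x,\bd)$ and $N_\delta=\{x\in\cl: d(x)<\delta\}$; integrals over $N_\delta$ are with respect to $\mathcal L^n$. We fix $\kappa>0$ such that $d$ is smooth on $N_{2\kappa}$.

\item On $\bd$ we write $g^\top$ for the tangential part of a vector field $g$, $\nabla^\top$ and $\dv_\bd$ for the tangential gradient and divergence, and $h=\dv_\bd\nu$. If $A\subset\bd$ has finite perimeter, reduced boundary $\partial^*A$ and outward normal $\vec n_A$, then
\begin{equation}\label{eq:div}
\int_A\big(\dv_\bd g-h\,(g\cdot\nu)\big)=\int_A\dv_\bd g^\top=\int_{\partial^*A}g\cdot\vec n_A\,d\mathcal H^{n-2}.
\end{equation}

\item The trace of $f\in BV(\Omega)$ is $Tf$. It is the approximate limit of $f$ at almost every point of $\bd$, and for $C^1$ vector fields $X$ it satisfies
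\begin{equation}\label{eq:GG}
\int_\bd(X\cdot\nu)\,Tf=\int_\Omega X\cdot dDf+\int_\Omega f\dv X;
\end{equation}
see \cite[Section 5.3]{EG15}.

\item A varifold $V$ is a Radon measure on $\cl\times\mathbf G(n,n-1)$, hyperplanes being identified with orthogonal projections. Its weight $\|V\|$ is its projection to $\cl$. Its first variation is $\delta V(g)=\int\nabla g(x)\cdot S\,dV(x,S)$ for $g\in C^1_c(\R^n;\R^n)$, and $\|\delta V\|(\cl)=\sup_{|g|\le1}\delta V(g)$.
\end{itemize}

\subsection{Setting}

The standing assumptions are those of \cite{MTTW}.
\begin{enumerate}
\item[(A1)] $W\in C^\infty(\R)$ is non-negative and vanishes exactly at $\pm1$. It has only one local maximum in $(-1,1)$, and $W''(s)>0$ for $|s|>\gamma$, where $\gamma\in(0,1)$.
\item[(A2)] $\sigma\in C^\infty(\R)$, $\sigma(-1)=0$, and $|\sigma'|\le c_1\sqrt{2W}$ for a constant $c_1\in[0,1)$.
\item[(A3)] $u_i\in C^\infty(\cl\times[0,\infty))$ solves \eqref{eq:AC} with $\eps=\eps_i\in(0,1)$, and $\eps_i\to0$.
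\item[(A4)] $E_{\eps_i}(u_i(\cdot,0))\le E_0$ and $|u_i(\cdot,0)|\le1$ for all $i$.
\end{enumerate}
The constants $\pm1$ solve \eqref{eq:AC}, so $|u_i|\le1$ at all times by the comparison principle. The letter $C$ stands for constants depending only on $\Omega$, $W$, $\sigma$ and $E_0$.

The energy density, the discrepancy and the dissipation are
\[
e_i=\frac{\eps_i|\nabla u_i|^2}{2}+\frac{W(u_i)}{\eps_i},\quad
\xi_i=\frac{\eps_i|\nabla u_i|^2}{2}-\frac{W(u_i)}{\eps_i},\quad
D_i(t)=\Big(\int_\Omega\eps_i(\partial_tu_i)^2\Big)^{\frac12}.
\]
At time $t$, with $a_i=\nabla u_i/|\nabla u_i|$, we define
\begin{gather*}
\mu^i_t(\phi)=\int_\Omega\phi\,e_i+\int_\bd\phi\,\sigma(u_i),\qquad V^i_t=V^i_{t,1}+V^i_{t,2},\\
V^i_{t,1}(\varphi)=\int_{\Omega\cap\{\nabla u_i\ne0\}}\varphi(x,I-a_i\otimes a_i)\,e_i,\qquad
V^i_{t,2}(\varphi)=\int_\bd\varphi(x,T_x\bd)\,\sigma(u_i).
\end{gather*}
If $\sigma$ takes negative values, then $\mu^i_t$, $V^i_{t,2}$, $V^i_t$ and their limits are understood as signed measures. Finally, set $\Phi(s)=\int_{-1}^s\sqrt{2W}$. Young's inequality and (A2) give, on $\cl$,
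\begin{equation}\label{eq:young}
|\nabla(\Phi(u_i))|\le e_i,\qquad|\nabla(\sigma(u_i))|\le c_1e_i.
\end{equation}

\subsection{Main results}

The theorems and their parts are numbered as in \cite{MTTW}.

\begin{thm}\label{thm:1}
Assume (A1)--(A4). After passing to a subsequence independent of $t$:
\begin{enumerate}
\item For every $t\ge0$ there is a Radon measure $\mu_t$ such that $\mu^i_t\rightharpoonup\mu_t$ on $\cl$.
\item For every $t\ge0$ there is $u(\cdot,t)\in BV(\Omega;\{\pm1\})$ such that $u_i(\cdot,t)\to u(\cdot,t)$ in $L^1(\Omega)$.
\item For a.e.\ $t\ge0$ there are a further subsequence, depending on $t$ and indexed by $j$, and $\tilde u(\cdot,t)\in BV(\bd;\{\pm1\})$ such that $u_j(\cdot,t)\to\tilde u(\cdot,t)$ in $L^1(\bd)$.
\end{enumerate}
\end{thm}

In \cite{MTTW}, part 2 is obtained for almost every time. From now on $i$ indexes the subsequence of Theorem \ref{thm:1}, and $A_t=\{\tilde u(\cdot,t)=1\}$. The next theorem uses equipartition of energy up to the boundary:
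\begin{enumerate}
\item[(A5)] $\int_\Omega|\xi_i(\cdot,t)|\to0$ for a.e.\ $t\ge0$.
\end{enumerate}

\begin{thm}\label{thm:2}
Assume (A1)--(A5). For a.e.\ $t\ge0$ the subsequence in Theorem \ref{thm:1} part 3 can be chosen so that $V^j_{t,1}\rightharpoonup V_{t,1}$, $V^j_t\rightharpoonup V_t$, and:
\begin{enumerate}
\item There is $H_t\in L^2(\|V_{t,1}\|;\R^n)$ such that
\[
\delta V_{t,1}(g)+\sigma(1)\int_{A_t}\dv_\bd g=-\int_\cl g\cdot H_t\,d\|V_{t,1}\|
\]
for all $g\in C^1_c(\R^n;\R^n)$ with $g\cdot\nu=0$ on $\bd$.
\item $\|\delta V_t\|(\cl)<\infty$, and $\int_0^T\|\delta V_t\|(\cl)^2\,dt\le C(1+T)$ for every $T>0$. In particular $\int_0^T\|\delta V_t\|(\cl)\,dt<\infty$.
\end{enumerate}
\end{thm}

We will in fact find a finite measure $\pi_t\ge0$ on $\bd$ such that, for \emph{every} $g\in C^1_c(\R^n;\R^n)$,
\begin{equation}\label{eq:main}
\delta V_{t,1}(g)=-\int_\cl g\cdot H_t\,d\|V_{t,1}\|+\int_\bd g\cdot\nu\,d\pi_t-\sigma(1)\int_{\partial^*A_t}g\cdot\vec n_{A_t}\,d\mathcal H^{n-2}.
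\end{equation}

\begin{rem}
By \eqref{eq:main}, $\delta V_{t,1}$ is a vector measure, so its restriction $(\delta V_{t,1})\lfloor_\bd$ has the usual meaning. In \cite{MTTW} this symbol is defined, for tangential $g$, as $-\sigma(1)\int_{A_t}\dv_\bd g-\int_\bd g\cdot H_t\,d\|V_{t,1}\|$. The two meanings agree by \eqref{eq:div} and \eqref{eq:main}.
\end{rem}

The last theorem assumes that no interior energy collects on the boundary:
\begin{enumerate}
\item[(A6)] $\lim_{\delta\to0}\limsup_{i\to\infty}\|V^i_{t,1}\|(N_\delta)=0$ for a.e.\ $t\ge0$.
\end{enumerate}

\begin{thm}\label{thm:3}
Assume (A1)--(A6). For a.e.\ $t\ge0$:
\begin{enumerate}
\item $u_i(\cdot,t)\to Tu(\cdot,t)$ in $L^1(\bd)$, and $Tu(\cdot,t)=\tilde u(\cdot,t)\in BV(\bd;\{\pm1\})$. In particular $A_t=\{Tu(\cdot,t)=1\}$.
\item The varifold $V_{t,1}$ of Theorem \ref{thm:2} satisfies
\[
(\delta V_{t,1})\lfloor_\bd(g)=-\sigma(1)\int_{\partial^*A_t}g\cdot\vec n_{A_t}\,d\mathcal H^{n-2}
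\]
for all $g\in C^1_c(\R^n;\R^n)$ with $g\cdot\nu=0$ on $\bd$.
\end{enumerate}
\end{thm}

Unlike its counterpart in \cite{MTTW}, part 1 involves no time-dependent subsequence.

\bigskip

Section \ref{sec:general} contains the proof of Theorem \ref{thm:1}, and Section \ref{sec:assumptions} the proofs of Theorems \ref{thm:2} and \ref{thm:3}. Appendix \ref{sec:discrepancy}, which these proofs do not use, shows that (A5) always holds along a subsequence.

\section{Convergence in general}\label{sec:general}

In this section we assume (A1)--(A4). The following proposition contains everything we need from the equation; the index $i$ is omitted in it. Define the stress tensor and the normal stress by
\[
\Sigma=eI-\eps\nabla u\otimes\nabla u\quad\text{in }\Omega,\qquad p=e+\nu\cdot\nabla(\sigma(u))\quad\text{on }\bd.
\]
Then $|\Sigma|\le Ce$, and $p\ge(1-c_1)e\ge0$ by \eqref{eq:young}.

\begin{prop}\label{prop:id}
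For $t\ge0$, $\phi\in C^1(\cl)$ and Lipschitz $g\colon\cl\to\R^n$,
\begin{align}
\frac{d}{dt}\mu_t(\phi)&=-\int_\Omega\eps\,\partial_tu\,(\phi\,\partial_tu+\nabla\phi\cdot\nabla u),\label{eq:energy}\\
\int_\Omega\Sigma\cdot\nabla g&=\int_\Omega\eps\,\partial_tu\,(g\cdot\nabla u)+\int_\bd g\cdot\big(p\,\nu+\nabla^\top(\sigma(u))\big).\label{eq:stress}
\end{align}
Consequently,
\begin{gather}
\sup_{t\ge0}\int_\Omega e+\int_0^\infty D^2\,dt\le C,\label{eq:bulk}\\
(1-c_1)\int_\bd e\le\int_\bd p\le C(1+D(t)).\label{eq:bdry}
\end{gather}
\end{prop}

\begin{proof}
For Lipschitz $\psi\colon\cl\to\R$, the weak form of \eqref{eq:AC} is
\begin{equation}\label{eq:weak}
\int_\Omega\Big(\eps\nabla u\cdot\nabla\psi+\frac{W'(u)}{\eps}\psi\Big)+\int_\bd\sigma'(u)\psi=-\int_\Omega\eps\,\partial_tu\,\psi.
\end{equation}
The choice $\psi=\phi\,\partial_tu$ gives \eqref{eq:energy}. For $\psi=g\cdot\nabla u$ the first integrand is
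\[
g\cdot\nabla e+\eps(\nabla u\otimes\nabla u)\cdot\nabla g=\dv(eg)-\Sigma\cdot\nabla g.
\]
Since $e\nu+\nabla(\sigma(u))=p\,\nu+\nabla^\top(\sigma(u))$, the divergence theorem gives \eqref{eq:stress}.

Integrating \eqref{eq:energy} with $\phi=1$, and using $|\sigma(u)|\le c_0$, gives \eqref{eq:bulk}. Finally, let $g$ in \eqref{eq:stress} be a fixed smooth extension of $\nu$. The boundary integral is then $\int_\bd p$. By \eqref{eq:bulk} and Cauchy--Schwarz the other two integrals are bounded by $C$ and $CD(t)$, which gives \eqref{eq:bdry}.
\end{proof}

The same compactness lemma serves in the interior and on the boundary.

\begin{lem}\label{lem:MM}
Let $M=\Omega$ or $M=\bd$, and fix $t\ge0$. Any subsequence along which $\int_Me_i$ is bounded has a further subsequence along which $u_i(\cdot,t)$ converges, a.e.\ and in $L^1(M)$, to some $v\in BV(M;\{\pm1\})$.
\end{lem}

\begin{proof}
By \eqref{eq:young}, $\Phi(u_i)$ is bounded in $W^{1,1}(M)$, so a subsequence converges a.e.\ to some $w\in BV(M)$. Then $u_i\to v=\Phi^{-1}(w)$ a.e.\ and boundedly, and $\int_MW(v)=\lim\int_MW(u_i)=0$. Hence $v=\pm1$ a.e., and so $v=2w/c_0-1\in BV(M)$.
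\end{proof}

Recall Helly's selection theorem: a uniformly bounded sequence of real functions on $[0,\infty)$, with uniformly bounded variation on each bounded interval, has a subsequence that converges at every point.

\begin{proof}[Proof of Theorem \ref{thm:1} parts 1 and 2]
For $\phi\in C(\cl)$ consider the two functions
\[
t\mapsto\mu^i_t(\phi),\qquad t\mapsto\int_\Omega\phi\,\Phi(u_i(\cdot,t)).
\]
By \eqref{eq:bulk} both are bounded by $C\sup|\phi|$. If $\phi\in C^1(\cl)$, then \eqref{eq:energy} and Young's inequality bound both derivatives by
\[
\|\phi\|_{C^1}\int_\Omega|\partial_tu_i|\Big(\eps_i|\partial_tu_i|+\eps_i|\nabla u_i|+\sqrt{2W(u_i)}\Big)\le\|\phi\|_{C^1}\Big(2D_i^2+\int_\Omega e_i\Big),
\]
whose integral over $[0,T]$ is at most $C(1+T)\|\phi\|_{C^1}$. Apply Helly's theorem diagonally over a countable set of such $\phi$ that is dense in $C(\cl)$. Along the resulting subsequence both functions converge for every $t\ge0$ and, by density, for every $\phi\in C(\cl)$.

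Convergence of the first function is part 1. Convergence of the second, with the injectivity of $\Phi$, shows that $u_i(\cdot,t)$ has at most one limit point in $L^1(\Omega)$. Part 2 therefore follows from \eqref{eq:bulk} and Lemma \ref{lem:MM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} part 3]
Let $\Lambda(t)=\liminf_iD_i(t)$. By \eqref{eq:bulk} and Fatou's lemma,
\begin{equation}\label{eq:Lambda}
\int_0^\infty\Lambda^2\,dt\le C.
\end{equation}
Thus $\Lambda(t)<\infty$ for a.e.\ $t$. For such $t$, choose a subsequence with $D_j(t)\to\Lambda(t)$. Then $\int_\bd e_j$ is bounded by \eqref{eq:bdry}, and Lemma \ref{lem:MM} applies with $M=\bd$.
\end{proof}

\section{Convergence with assumptions}\label{sec:assumptions}

\subsection{The first variation under discrepancy non-concentration}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Fix $t$ at which $\Lambda(t)<\infty$ and the limit in (A5) holds, and take the subsequence just constructed. By \eqref{eq:bulk} and \eqref{eq:bdry} we may refine it so that
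\[
V^j_{t,1}\rightharpoonup V_{t,1},\qquad p_j\,\mathcal H^{n-1}\lfloor_\bd\rightharpoonup\pi_t\ge0,\qquad\pi_t(\bd)\le C(1+\Lambda(t)).
\]
Since $\sigma(u_j)\to\sigma(1)\mathbf 1_{A_t}$ in $L^1(\bd)$, the $V^j_t$ also converge, and their limit satisfies
\begin{equation}\label{eq:Vt}
\delta V_t(g)=\delta V_{t,1}(g)+\sigma(1)\int_{A_t}\dv_\bd g.
\end{equation}

Now let $j\to\infty$ in \eqref{eq:stress}, for any $g\in C^1_c(\R^n;\R^n)$. We have $\Sigma_j=e_j(I-a_j\otimes a_j)-\xi_j\,a_j\otimes a_j$ where $\nabla u_j\ne0$, and $\Sigma_j=-\xi_jI$ elsewhere. So by (A5) the left-hand side tends to $\delta V_{t,1}(g)$. The boundary integral equals
\[
\int_\bd(g\cdot\nu)\,p_j-\int_\bd\sigma(u_j)\dv_\bd g^\top,
\]
which by \eqref{eq:div} tends to the last two terms of \eqref{eq:main}. The remaining integral, $\int_\Omega\eps_j\partial_tu_j(g\cdot\nabla u_j)$, therefore has a limit $L(g)$, linear in $g$. Since $\eps_j|\nabla u_j|^2dx\le2\,d\|V^j_{t,1}\|$, Cauchy--Schwarz gives
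\[
|L(g)|\le\sqrt2\,\Lambda(t)\,\|g\|_{L^2(\|V_{t,1}\|)}.
\]
By Hilbert space duality, $L(g)=-\int g\cdot H_t\,d\|V_{t,1}\|$ for some $H_t$ with $\|H_t\|_{L^2(\|V_{t,1}\|)}\le\sqrt2\,\Lambda(t)$. This proves \eqref{eq:main}.

Inserting \eqref{eq:main} into \eqref{eq:Vt} and using \eqref{eq:div}, we obtain
\[
\delta V_t(g)=-\int_\cl g\cdot H_t\,d\|V_{t,1}\|+\int_\bd g\cdot\nu\,d\pi_t+\sigma(1)\int_{A_t}h\,(g\cdot\nu).
\]
For tangential $g$ this is part 1. For general $g$ it gives $\|\delta V_t\|(\cl)\le C(1+\Lambda(t))$, and part 2 follows from \eqref{eq:Lambda}.
\end{proof}

\begin{rem}
The majorant $C(1+\Lambda)$ is measurable, however the subsequences are chosen. One can also make $t\mapsto\|\delta V_t\|(\cl)$ itself measurable. Given Borel functions $b_i(t)$ with finite lower limit $b(t)$, let $i_k(t)$ be the least $i>i_{k-1}(t)$ with $|b_i(t)-b(t)|<1/k$; these indices are Borel in $t$. Apply this first to $D_i(t)$, then successively to $V^i_t(\varphi)$ for a countable dense set of $\varphi$, and take the diagonal sequence. The limit $V_t$ is Borel in $t$ and is unchanged by the later extractions.
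\end{rem}

\subsection{The trace under measure non-concentration}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Fix $t$ as in the previous proof and such that
\[
m(\delta)=\limsup_{i\to\infty}\|V^i_{t,1}\|(N_\delta)\to0\quad\text{as }\delta\to0.
\]
Put $w_i=\Phi(u_i(\cdot,t))$ and $w=\Phi(u(\cdot,t))$, so that $w_i\to w$ in $L^1(\Omega)$. By lower semicontinuity and \eqref{eq:young},
\[
|Dw|(\Omega\cap N_\delta)\le\limsup_{i\to\infty}\int_{N_\delta}|\nabla w_i|\le m(\delta).
\]
Take a smooth field $X$ with $|X|\le1$, $X=\nu$ on $\bd$, and $X=0$ on $\Omega\setminus N_\delta$. Applied to $f=|w_i-w|$, formula \eqref{eq:GG} gives the trace inequality
\[
\int_\bd|w_i-\Phi(Tu)|\le\int_{N_\delta}|\nabla w_i|+|Dw|(\Omega\cap N_\delta)+\sup|\dv X|\int_\Omega|w_i-w|.
\]
The upper limit of the right-hand side is at most $2m(\delta)$, so $\Phi(u_i)\to\Phi(Tu)$ in $L^1(\bd)$. As $\Phi^{-1}$ is uniformly continuous on $[0,c_0]$, also $u_i\to Tu$ in $L^1(\bd)$. Hence $Tu=\tilde u$, which proves part 1.

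Since $N_\delta$ is relatively open in $\cl$ and contains $\bd$, we have $\|V_{t,1}\|(\bd)\le m(\delta)$ for all $\delta$. So the first term of \eqref{eq:main} does not charge $\bd$. The second vanishes on tangential fields, and what remains is part 2.
\end{proof}

\appendix
\section{Boundary discrepancy estimate}\label{sec:discrepancy}

Whether (A5) follows from (A1)--(A4) is left open in \cite{MTTW}; a static version is conjectured in \cite{KT18}. Three more choices of test function in \eqref{eq:weak}, together with an interior gradient bound, settle the question.

\begin{prop}\label{prop:disc}
Assume (A1)--(A4). For $T>0$ and $0<\delta<\kappa$,
\[
\limsup_{i\to\infty}\int_0^T\!\!\int_{N_\delta}|\xi_i|\,dx\,dt\le C(1+T)\,\delta.
\]
\end{prop}

Step 1 below uses a test field of a type standard for free boundary varifolds (cf.\ \cite{E20,DM21}). The separate treatment of the wells in Step 2 follows Chen \cite{Ch96}. Step 4 is a local form of Modica's inequality \cite{M85}, proved by the barrier method of \cite{HT00,T03,MT15}. The additional ingredient is Step 3, which lets us avoid any pointwise estimate at the boundary.

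\begin{proof}
We omit the index $i$, and note that $\int_\Omega\eps|\partial_tu|\le C\sqrt\eps\,D$. Subscripts on $C$ indicate further dependence.

\medskip\noindent\emph{Step 1: reduction to the positive part $\xi^+$.}
Take $g=-(\delta-d)^+\nabla d$ in \eqref{eq:stress}. Then $|g|\le\delta$, $g=\delta\nu$ on $\bd$, and $\nabla g=\nabla d\otimes\nabla d+O(\delta)$ on $N_\delta$. Moreover $\Sigma\cdot(\nabla d\otimes\nabla d)\ge e-\eps|\nabla u|^2=-\xi$. So \eqref{eq:bulk} and \eqref{eq:bdry} give $-\int_{N_\delta}\xi\le C\delta(1+D)$, and hence
\[
\int_{N_\delta}|\xi|\le2\int_\Omega\xi^++C\delta(1+D).
\]
By \eqref{eq:bulk} it now suffices to show that $\int_0^T\!\int_\Omega\xi^+\to0$. Fix $\eta\in(0,1-\gamma)$ and $R\ge2$, and let $\eps<\kappa/(R+1)$.

\medskip\noindent\emph{Step 2: near the wells.}
Let $f$ be the odd function on $[-1,1]$ equal to $-\eta s/(1-\eta)$ on $[0,1-\eta]$ and to $s-1$ on $[1-\eta,1]$. Then $|f|\le\eta$. Also $W'f\ge0$ for $\gamma\le|s|\le1$, so that $W'f\ge-C\eta W$ on $[-1,1]$. Taking $\psi=f(u)$ in \eqref{eq:weak} and using \eqref{eq:bulk}, we find
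\begin{equation}\label{eq:wells}
\int_{\Omega\cap\{|u|>1-\eta\}}\eps|\nabla u|^2\le C\eta(1+D).
\end{equation}

\medskip\noindent\emph{Step 3: the boundary layer.}
Put $v=1-u^2\in[0,1]$. By (A1) and (A2), $v^2\le CW(u)$, $|\sigma'(u)|\le Cv$, and $|2uW'(u)|\le Kv$ for a constant $K=K(W)$. Let $\chi(r)=((R+1-r)^+)^k$, with $k\ge3$ so large that $\chi''\ge K\chi$ on $[0,\infty)$, and set $\zeta=\chi(d/\eps)$. Taking $\psi=2u\zeta$ in \eqref{eq:weak} and integrating the term $-\eps\nabla v\cdot\nabla\zeta$ by parts, we get
\begin{multline*}
\int_\Omega2\eps\zeta|\nabla u|^2+\int_\Omega\Big(\eps v\Delta\zeta+\frac{2uW'(u)}{\eps}\zeta\Big)\\
=\int_\bd\big(\eps v\,(\nabla\zeta\cdot\nu)-2u\sigma'(u)\zeta\big)-\int_\Omega2\eps u\zeta\,\partial_tu.
\end{multline*}
The second integrand on the left vanishes outside $N_{(R+1)\eps}$, and inside it is at least $v\chi'(d/\eps)\Delta d\ge-C_R$. The right-hand side is at most $C_R(\int_\bd v+\sqrt\eps D)$. By \eqref{eq:bdry}, $\int_\bd v\le C(\int_\bd W(u))^{1/2}\le C\sqrt\eps\,(1+D)$. As $\zeta\ge1$ on $N_{R\eps}$, we conclude that
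\begin{equation}\label{eq:layer}
\int_{N_{R\eps}}\eps|\nabla u|^2\le C_R\sqrt\eps\,(1+D).
\end{equation}

\medskip\noindent\emph{Step 4: away from the boundary.}
With $\lambda=R^{-1/4}$, we claim that
\begin{equation}\label{eq:modica}
\eps\,\xi(x,t)\le C\lambda\qquad\text{if }d(x)\ge R\eps\text{ and }t\ge R^2\eps^2.
\end{equation}
The function $U(y,\tau)=u(x+\eps y,t+\eps^2\tau)$ solves $\partial_\tau U=\Delta U-W'(U)$ on $B_R\times(-R^2,0]$, and $|U|\le1$. Interior parabolic estimates give $|\nabla U|\le C$ on $Q=\overline B_{R/2}\times[-R^2/4,0]$. Let $s_0$ be the maximum point of $W$ in $(-1,1)$, and put $G(s)=\lambda(4-(s-s_0)^2)$ and $F=W+G$. On $[-1,1]$ we have $0\le G\le4\lambda$ and $W'G'\ge0$. Choose $K'=K'(n,W)$ so large that
\[
P=\tfrac12|\nabla U|^2-F(U)-K'R^{-2}(|y|^2-\tau)
\]
is non-positive on the parabolic boundary of $Q$.

Suppose that $\max_QP>0$. At a maximum point $\nabla U\ne0$ and $\nabla^2U\,\nabla U=F'\nabla U+2K'R^{-2}y$, whence $|\nabla^2U|^2\ge(F')^2-C/(R|\nabla U|)$. At this point, therefore,
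\begin{align*}
0\le(\partial_\tau-\Delta)P&=-|\nabla^2U|^2+F'W'+G''|\nabla U|^2+(2n+1)K'R^{-2}\\
&\le-F'G'-2\lambda|\nabla U|^2+\frac{C}{R|\nabla U|}.
\end{align*}
Since $F'G'\ge0$, this forces $|\nabla U|^3\le C/(\lambda R)=C\lambda^3$. In every case, then, $\max_QP\le C\lambda^2$. Evaluating $P$ at the origin gives \eqref{eq:modica}.

\medskip\noindent\emph{Step 5: conclusion.}
We have $\xi^+\le\eps|\nabla u|^2$, and $\mathcal L^n(\{|u|\le1-\eta\})\le C_\eta\eps$ by \eqref{eq:bulk}. For $t\ge R^2\eps^2$, the estimates \eqref{eq:wells}--\eqref{eq:modica} thus give
\[
\int_\Omega\xi^+\le(C\eta+C_R\sqrt\eps)(1+D)+C_\eta R^{-1/4}.
\]
For smaller $t$ we use $\int_\Omega\xi^+\le C$. Integrate over $[0,T]$, and let $i\to\infty$, then $R\to\infty$, then $\eta\to0$.
\end{proof}

We combine this with the interior equipartition theorem of Ilmanen \cite{I93}, extended to general data by Soner \cite{S97} and localised by Tonegawa \cite{T03}. It states that if $W$ satisfies (A1), and the $u_i$ solve the first equation of \eqref{eq:AC} with $\eps_i\to0$, $|u_i|\le1$ and \eqref{eq:bulk}, then $\xi_i\to0$ in $L^1_{\mathrm{loc}}(\Omega\times(0,\infty))$ along a subsequence.

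\begin{cor}
Under (A1)--(A4), assumption (A5) holds along a subsequence independent of $t$. Hence so do the conclusions of Theorem \ref{thm:2}.
\end{cor}

\begin{proof}
The interior theorem, Proposition \ref{prop:disc} and the bound $\int_\Omega|\xi_i|\le C$ give a subsequence with $\int_0^T\!\int_\Omega|\xi_i|\to0$ for every $T$. Along a further subsequence, $\int_\Omega|\xi_i(\cdot,t)|\to0$ for a.e.\ $t$.
\end{proof}

\begin{thebibliography}{MTTW}

\bibitem[C77]{C77} J.~W. Cahn, Critical point wetting, \emph{J. Chem. Phys.} 66 (1977), 3667--3672.

\bibitem[Ch96]{Ch96} X. Chen, Global asymptotic limit of solutions of the Cahn--Hilliard equation, \emph{J. Differential Geom.} 44 (1996), 262--311.

\bibitem[DM21]{DM21} L. De Masi, Rectifiability of the free boundary for varifolds, \emph{Indiana Univ. Math. J.} 70 (2021); arXiv:2010.08723.

\bibitem[E20]{E20} N. Edelen, The free-boundary Brakke flow, \emph{J. Reine Angew. Math.} 758 (2020); arXiv:1602.03614.

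\bibitem[EG15]{EG15} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, revised edition, CRC Press, 2015.

\bibitem[HL21]{HL21} S. Hensel and T. Laux, BV solutions for mean curvature flow with constant contact angle: Allen--Cahn approximation and weak-strong uniqueness, arXiv:2112.11150.

\bibitem[HT00]{HT00} J.~E. Hutchinson and Y. Tonegawa, Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory, \emph{Calc. Var. Partial Differential Equations} 10 (2000), 49--84.

\bibitem[I93]{I93} T. Ilmanen, Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature, \emph{J. Differential Geom.} 38 (1993), 417--461.

\bibitem[K19]{K19} T. Kagaya, Convergence of the Allen--Cahn equation with a zero Neumann boundary condition on non-convex domains, \emph{Math. Ann.} 373 (2019); arXiv:1710.00526.

\bibitem[KT17]{KT17} T. Kagaya and Y. Tonegawa, A fixed contact angle condition for varifolds, \emph{Hiroshima Math. J.} 47 (2017); arXiv:1606.00164.

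\bibitem[KT18]{KT18} T. Kagaya and Y. Tonegawa, A singular perturbation limit of diffused interface energy with a fixed contact angle condition, \emph{Indiana Univ. Math. J.} 67 (2018); arXiv:1609.00191.

\bibitem[M85]{M85} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem[M87]{M87} L. Modica, Gradient theory of phase transitions with boundary contact energy, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987), 487--512.

\bibitem[MT15]{MT15} M. Mizuno and Y. Tonegawa, Convergence of the Allen--Cahn equation with Neumann boundary conditions, \emph{SIAM J. Math. Anal.} 47 (2015); arXiv:1403.5624.

\bibitem[MTTW]{MTTW} K. Marshall-Stevens, M. Takada, Y. Tonegawa and M. Workman, Gradient flow of phase transitions with fixed contact angle, \emph{Interfaces Free Bound.}, doi:10.4171/IFB/554. Our references are to the version arXiv:2411.17979.

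\bibitem[S97]{S97} H.~M. Soner, Ginzburg--Landau equation and motion by mean curvature, I and II, \emph{J. Geom. Anal.} 7 (1997), 437--475 and 477--491.

\bibitem[T03]{T03} Y. Tonegawa, Integrality of varifolds in the singular limit of reaction-diffusion equations, \emph{Hiroshima Math. J.} 33 (2003), 323--341.

\end{thebibliography}

\end{document}
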